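\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=red]{hyperref}

\newcommand{\A}{\mathbf{A}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ram}{\operatorname{Ram}}
\newcommand{\Mod}{\text{\rm Mod--}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\SmCor}{\mathbf{SmCor}}
\newcommand{\Cor}{\mathbf{Cor}}
\newcommand{\BFC}{\mathbf{BFC}}
\newcommand{\PST}{\mathbf{PST}}
\newcommand{\HI}{\mathbf{HI}}
\newcommand{\Chow}{\mathbf{Chow}}
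\newcommand{\rat}{\mathrm{rat}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\gm}{\mathrm{gm}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\oo}{\mathrm{o}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\by}[1]{\overset{#1}{\longrightarrow}}
\newcommand{\iso}{\by{\sim}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{Th}{Theorem}
\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Birational motives and the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that pure and triangulated birational motives are obtained from finite correspondences between smooth projective varieties by contracting the projective line, after inverting the exponential characteristic. This solves a problem left open by Kahn and Sujatha, and describes their derived functors of unramified cohomology in terms of smooth projective varieties alone.
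\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Let $F$ be a field of exponential characteristic $p$. Kahn and Sujatha \cite{KS2} construct triangulated birational motives from the category $\SmCor$ of finite correspondences between all smooth $F$-varieties, by inverting dense open immersions. Here we start from the much smaller full subcategory $\sP\subset\SmCor$ of smooth projective varieties. Our results concern the diagram
\[\begin{CD}
\sP@>>> K^b(\sP)@>>> D(\Mod\sP)\\
@VVV @VVV @VVV\\
\Chow^\oo@>>> \DM_\gm^\oo@>>> \DM^\oo
\end{CD}\]
whose bottom row consists of the categories of birational motives of \cite{KS1,KS2}. We prove that, up to inverting $p$ and splitting idempotents, \emph{each vertical functor is the localisation at the projections $X\times \P^1\to X$}. For the two triangulated columns, $F$ is assumed perfect.

The starting point is a moving lemma. As usual, $c(X,Y)$ is the group of finite correspondences from $X$ to $Y$.

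\begin{Th}[cf.\ Theorem \ref{t.move}]\label{T1} For smooth projective connected varieties $X,Y$ over any field, the sequence
\[c(X\times\P^1,Y)\xrightarrow{\ i_0^*-i_\infty^*\ } c(X,Y)\longrightarrow CH^{\dim Y}(X\times Y)\longrightarrow 0\]
is exact.
\end{Th}

With $\A^1$ in place of $\P^1$, this is due to Friedlander and Voevodsky \cite[Th.~7.1]{FV} and rests on the moving lemma of Friedlander and Lawson \cite{FL}. The new point is that the homotopy remains finite over a complete parameter curve, so that it is a morphism of $\sP$.

Let $\BFC$ be the localisation of $\SmCor$ at the class $S_b$ of birational morphisms. In characteristic $0$, the functor $S_b^{-1}\sP\to \BFC$ is an equivalence \cite[Prop.~4.1]{KS0}. The extension of this to positive characteristic, after inverting $p$ and splitting idempotents, is proposed as a challenge in \cite[Rk.~2.4.3]{KS2}. We obtain it in a stronger form. Write $S_\pi$ for the class of projections $X\times\P^1\to X$.

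\begin{Th}[cf.\ Theorem \ref{t.pure}]\label{T2} Over any field, the functors
\[S_\pi^{-1}\sP\longrightarrow S_b^{-1}\sP\longrightarrow \BFC\]
become equivalences after inverting $p$ and passing to pseudo-abelian envelopes.
\end{Th}

In particular, a $\Z[1/p]$-linear invariant of smooth projective varieties which has transfers and does not distinguish $X\times\P^1$ from $X$ is automatically a birational invariant. No sheaf condition is needed, and the invariant need not be defined on open varieties.

The functor $K^b(\BFC)^\natural\leftarrow\DM^\oo_\gm$ is not an equivalence, since birational motives have higher homology \cite[\S 3.6]{KS2}. The next theorem is therefore not a formal consequence of Theorem \ref{T2}.

\begin{Th}[cf.\ Theorems \ref{t.tri} and \ref{t.nr}]\label{T3} Let $F$ be perfect, and take coefficients in $\Z[1/p]$.\\
a) The category $\DM_\gm^\oo$ is the pseudo-abelian envelope of the Verdier quotient of $K^b(\sP)$ by the complexes $[X\times\P^1]\to[X]$.\\
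b) Restriction to $\sP$ identifies $\DM^\oo$ with the full subcategory of $D(\Mod\sP)$ formed by the complexes with $\P^1$-invariant cohomology.\\
c) For $C\in\DM^\eff$, the restriction of $R_\nr C$ to $\sP$ is universal among such complexes equipped with a morphism to $X\mapsto R\Gamma_\Nis(X,C)$.
\end{Th}

Here $R_\nr$ is the derived functor of unramified cohomology of \cite[\S 6]{KS2}. Part c) extends to all degrees the classical description of unramified classes as sections over a smooth compactification.

Let us say what is borrowed. The reduction of excess intersection by projections of high degree is the method of \cite{FL}; we reprove what we need of it. We combine it with a pencil of projections, whose degenerate members turn out to do no harm. The passage from Chow correspondences to $\BFC$ is taken from \cite{KS1,KS2}. Theorem \ref{T3} also uses Gabber's alterations \cite{ILO} and Kelly's vanishing theorem \cite{Ke}.

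There is related earlier work. Bondarko \cite{Bo} describes Voevodsky's motives by means of smooth projective varieties, with morphisms given by cubical Suslin complexes, which involve affine spaces. Kai, Otabe and Yamazaki \cite{KOY} relate $\P^1$-invariance to zero-cycles, for Nisnevich sheaves with transfers on all smooth varieties. A formal proof of resolution of singularities in positive characteristic is reported in \cite{JS}. We have not examined it, and nothing below depends on it.

These results are foundational, and they fall short of the deeper problem of the subject: we do not decide whether unramified Galois cohomology, or its derived functors, detect nonzero birational motives. Nor do we remove the inversion of $p$ from Theorems \ref{T2} and \ref{T3}.

\subsection*{Notation} Varieties are separated and of finite type over $F$, and $\bar F$ is an algebraic closure of $F$. The support of a cycle $Z$ is $|Z|$. For an additive category $\sA$, we write $\sA^\natural$ for its pseudo-abelian envelope, $\Mod\sA$ for the category of additive presheaves of abelian groups on it, and $\sA[1/p]$ for the category obtained by inverting $p$ in its Hom groups. The morphisms $i_0,i_\infty:X\to X\times\P^1$ are the sections at $0$ and $\infty$ of the projection $\pr$. Numbered references to \cite{KS2} follow the arXiv version dated April 18, 2016.

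\section{Finite correspondences and rational equivalence}

In this section we prove Theorem \ref{T1}. We attach to a rational equivalence an integer, its excess, which is $\le 0$ exactly when the equivalence is a finite correspondence. Proposition \ref{p.step} lowers the excess by one. The general position statements that it needs are in the appendix.

\subsection{Families of cycles}\label{s.fam} Let $X,Y$ be smooth and projective, of pure dimensions $d$ and $c$. Put
\[P=X\times Y,\qquad n=d+c.\]
For $x\in X(\bar F)$, put $Y_x=\{x\}\times Y_{\bar F}\subset P_{\bar F}$. A cycle $\alpha$ of dimension $d$ on $P$ lies in $c(X,Y)$ if and only if all the sets $|\alpha|\cap Y_x$ are finite.

By a \emph{family} we mean a cycle $W$ of dimension $d+1$ on $P\times\P^1$ whose components dominate $\P^1$. Its fibres $W(0)$ and $W(\infty)$ are cycles of dimension $d$ on $P$, and we set
\[\partial W=W(0)-W(\infty).\]
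The cycles $\partial W$ are exactly those which are rationally equivalent to $0$ \cite[Prop.~1.6]{Fu}. We use the same terminology on $\P^n$. If $\pi:P\to\P^n$ is finite and flat, then $(\pi\times1)_*$ and $(\pi\times1)^*$ preserve families and commute with $\partial$ at the level of cycles \cite[\S\S 1.4, 1.7]{Fu}.

\begin{defn} For $t\in\P^1(\bar F)$, let $W_t\subset P_{\bar F}$ be the fibre of $|W|$ at $t$; it has dimension $\le d$. The \emph{excess} of $W$ is
\[\epsilon(W)=\max_{x,t}\ \dim (W_t\cap Y_x).\]
\end{defn}

The families of excess $\le0$ are the elements of $c(X\times\P^1,Y)$. For such a family, $\partial W=W\circ i_0-W\circ i_\infty$. We write
\[N(X,Y)=\partial\, c(X\times\P^1,Y)\subset c(X,Y).\]

\subsection{Residual cycles}

\begin{lemma}\label{l.res} Let $\pi:Q\to Q'$ be a finite flat morphism of varieties and let $Z$ be a cycle on $Q$. Let $v\in Q(\bar F)$ lie in the support of $\pi^*\pi_*Z-Z$. Then one of the following holds:
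\begin{enumerate}
\item[(i)] $\pi(v)=\pi(z)$ for some $z\in|Z|(\bar F)$ with $z\ne v$;
\item[(ii)] $v\in|Z|$ and $\pi$ is not \'etale at $v$.
\end{enumerate}
\end{lemma}

\begin{proof} We may assume $F=\bar F$. Suppose that (i) and (ii) both fail. If $v\notin|Z|$, then $\pi(v)\notin\pi(|Z|)$, so that $Z$ and $\pi^*\pi_*Z$ vanish near $v$. If $v\in|Z|$, make the flat base change to the henselisation of $Q'$ at $\pi(v)$. Then $Q$ becomes a disjoint union of local schemes. The one containing $v$ maps isomorphically to the base, and the others do not meet $|Z|$. Hence $\pi^*\pi_*Z=Z$ near $v$. In both cases we have a contradiction.
\end{proof}

\subsection{Lowering the excess}

\begin{prop}\label{p.step} Assume $F$ infinite. Let $W$ be a family such that $\epsilon(W)\ge1$ and $\partial W\in c(X,Y)$. Then there is a family $W'$ such that
\[\epsilon(W')<\epsilon(W),\qquad \partial W'\in c(X,Y),\qquad \partial W+\partial W'\in N(X,Y).\]
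\end{prop}

\begin{proof} Write $\alpha=\partial W$ and $\epsilon=\epsilon(W)$. Note that $c\ge1$. We use the notation of \S\ref{s.proj} with $m=d+2$. Thus $E$ is the affine space of $(n+1)$-tuples of sections of $\sO_P(2m)$, and each $f\in E$ without base point defines a finite flat morphism $\pi_f:P\to\P^n$. As $F$ is infinite, $E(F)$ is dense in $E_{\bar F}$. We proceed in four steps.

\smallskip
(1) \emph{Choice of a projection.} There exists $f\in E(F)$ without base point such that, for all $(x,t)\in (X\times\P^1)(\bar F)$:
\begin{enumerate}
\item[(a)] only finitely many pairs $(z,v)\in W_t\times Y_x$ satisfy $z\ne v$ and $\pi_f(z)=\pi_f(v)$;
\item[(b)] $\dim(W_t\cap Y_x\cap\Ram(f))<\epsilon$, where $\Ram(f)$ is the locus where $\pi_f$ is not \'etale.
\end{enumerate}

Indeed, fix $(x,t)$. If (b) fails, then $\Ram(f)$ contains one of the finitely many components of $W_t\cap Y_x$ of dimension $\epsilon\ge1$. By Proposition \ref{p.gen} b) and c), the $f$ which violate (a) or (b) therefore form a set of codimension $\ge d+2$. The triples $(x,t,f)$ which violate (a) or (b) form a constructible set. Since $\dim (X\times\P^1)=d+1$, its image in $E_{\bar F}$ is not dense.

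\smallskip
(2) \emph{The residual family.} Put
\[W'=(\pi_f\times1)^*(\pi_f\times1)_*W-W,\qquad \beta=(\pi_f)_*\alpha,\qquad B=\pi_f(|\alpha|).\]
By Lemma \ref{l.res} and (a), the set $W'_t\cap Y_x$ is contained in the union of a finite set and $W_t\cap Y_x\cap\Ram(f)$. Hence $\epsilon(W')<\epsilon$ by (b).

We have $|\alpha|\subset W_0\cup W_\infty$, and $|\alpha|\cap Y_x$ is finite. So (a) also shows that
\begin{equation}\label{e.good}
Y_x\cap\pi_f^{-1}(B)\quad\text{is finite for all }x.
\end{equation}
Therefore $\pi_f^*\beta$ and $\partial W'=\pi_f^*\beta-\alpha$ lie in $c(X,Y)$. It remains to prove that $\pi_f^*\beta\in N(X,Y)$.

\smallskip
(3) \emph{Choice of a second projection.} For $g\in E$ and a closed subset $B'\subset\P^n$, recall from \S\ref{s.proj} that $g^{-1}(B')$ contains the base points of $g$ by definition. Consider the subsets of $E_{\bar F}$
\begin{align*}
\Sigma&=\{g\mid Y_x\cap g^{-1}(B)\text{ is infinite for some }x\},\\
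\Sigma'&=\{g\mid Y_x\cap g^{-1}(\pi_f(W_t))\text{ is infinite for some }(x,t)\}.
\end{align*}
They are constructible. By Proposition \ref{p.gen} a), $\Sigma$ has codimension $\ge m-d=2$ and $\Sigma'$ has codimension $\ge1$. Thus we may choose $g\in E(F)$, without base point, lying neither in $\Sigma'$ nor in $\Sigma+\bar Ff$. Since $f\notin\Sigma$ by \eqref{e.good}, \emph{no member of the pencil}
\[f_t=f+tg\quad(t\in\bar F),\qquad f_\infty=g\]
\emph{lies in $\Sigma$}. Here we use that $\Sigma$ is stable under scalars.

\smallskip
(4) \emph{Two finite homotopies.} Let $T\subset\P^1$ be the open set of those $t$ for which $f_t$ has no base point; it contains $0$ and $\infty$. The pencil defines a finite flat morphism $P\times T\to\P^n\times T$. Let $H$ be the closure in $P\times\P^1$ of the pull-back of $\beta\times T$. This is a family, and
\[\partial H=\pi_f^*\beta-\pi_g^*\beta.\]
Its support lies in the closed set $\{(v,t)\mid v\in f_t^{-1}(B)\}$. By (3), this set has finite fibres over $X\times\P^1$, including over the points $t\notin T$. Hence $H\in c(X\times\P^1,Y)$.

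Finally, let $H'=(\pi_g\times1)^*(\pi_f\times1)_*W$. It lies in $c(X\times\P^1,Y)$ because $g\notin\Sigma'$, and $\partial H'=\pi_g^*\beta$. Thus $\pi_f^*\beta=\partial(H+H')\in N(X,Y)$.
\end{proof}

\subsection{The moving lemma}

\begin{thm}\label{t.move} Over any field, $c(X,Y)/N(X,Y)\iso CH^c(X\times Y)$.
\end{thm}

\begin{proof} Surjectivity is part of the theorem of Friedlander and Voevodsky quoted in the introduction; see \cite[Th.~2.3.1]{KS2}. For injectivity, let $\alpha\in c(X,Y)$ be of the form $\partial W$. If $F$ is infinite, then $\alpha\in N(X,Y)$ by Proposition \ref{p.step} and induction on $\epsilon(W)$.

Let $F$ be finite, and let $l$ be a prime number. Apply the previous case over the $\Z_l$-extension of $F$. The resulting homotopy is defined over a finite subextension $F'$. Pushing it forward to $F$, we get $[F':F]\alpha\in N(X,Y)$. Using two different primes $l$, we conclude that $\alpha\in N(X,Y)$.
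\end{proof}

\section{Pure birational motives}

In this section we deduce Theorem \ref{T2}. We first compare the localisations of $\sP$ with those of the category $\Cor_\rat$ of Chow correspondences; this works with integral coefficients (Proposition \ref{p.int}). The field $F$ is arbitrary.

\subsection{Contracting the projective line} For $T\in\sP$, let $e_T$ be the idempotent $1-i_\infty\circ\pr$ of $T\times\P^1$. Let $\sJ$ be the ideal of $\sP$ generated by all the $e_T$. As $T$ need not be connected, $\sJ(X,Y)$ is the set of composites
\[X\by{a}T\times\P^1\by{e_T}T\times\P^1\by{b}Y.\]

An additive functor on $\sP$ is called \emph{$\P^1$-invariant} if it inverts all the projections $\pr$. Since $\pr\circ i_\infty=1$, this holds if and only if it kills $\sJ$. From now on we close the class $S_\pi$ under direct sums with identities. Then $S_\pi^{-1}\sP$ and $S_b^{-1}\sP$ are additive (see \cite[\S A.4]{KS2}), and
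\[S_\pi^{-1}\sP=\sP/\sJ.\]

The following lemma is Colliot-Th\'el\`ene's argument for \cite[Th.~1.7.2]{KSloc}. We recall it to make clear that it stays among projective varieties.

\begin{lemma}\label{l.ct} A functor on $\sP$ which inverts birational morphisms inverts the projections $\pr:X\times\P^1\to X$.
\end{lemma}

\begin{proof} Let $b:S\to\P^2$ be the blow-up of a rational point, $j:\P^1\to S$ the exceptional curve, and $q:S\to\P^1$ the ruling, so that $qj=1$. Multiply everything by $X$. Then $b$ becomes invertible, and $bj$ factors through $\pr$. Hence $1=qb^{-1}(bj)$ factors through $\pr$. Thus $\pr$ acquires a left inverse, and it has the right inverse $i_\infty$.
\end{proof}

\subsection{Comparison with Chow correspondences} Let $\bL$ be the Lefschetz motive. Let $\sL$ be the ideal of $\Cor_\rat$ formed by the morphisms which factor, in $\Chow^\eff=\Cor_\rat^\natural$, through an object $M\otimes\bL$ with $M$ effective.

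\begin{prop}\label{p.int} The functor $\sP\to\Cor_\rat$ induces isomorphisms of categories
\[S_\pi^{-1}\sP\iso\Cor_\rat/\sL,\qquad S_b^{-1}\sP\iso S_b^{-1}\Cor_\rat.\]
\end{prop}

\begin{proof} Let $\Phi:\sP\to\sA$ be a $\P^1$-invariant additive functor. Then $\Phi(i_0)=\Phi(i_\infty)$, as both are inverse to $\Phi(\pr)$. So $\Phi$ kills the groups $N(X,Y)$, and it factors uniquely through $\Cor_\rat$ by Theorem \ref{t.move}. Together with Lemma \ref{l.ct}, this gives the second isomorphism.

For the first one, extend an additive functor $\Cor_\rat\to\sA$ to pseudo-abelian envelopes. Since $h(X\times\P^1)=h(X)\oplus (h(X)\otimes\bL)$, it is $\P^1$-invariant if and only if it kills all the objects $h(X)\otimes\bL$, that is, if and only if it kills $\sL$.
\end{proof}

\subsection{Comparison with birational finite correspondences} Let $\sI$ be the ideal of $\Cor_\rat$ for which
\[(\Cor_\rat/\sI)(X,Y)=CH_0(Y_{F(X)})\qquad(X\text{ connected}),\]
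so that $\Chow^\oo=(\Cor_\rat/\sI)^\natural$. We need two results of Kahn and Sujatha:
\begin{enumerate}
\item[(A)] The ideals $\sL\subset\sI$ coincide after inverting $p$ (\cite{KS1}; see \cite[\S 2.2]{KS2}).
\item[(B)] The functor $\sP\to\BFC$ factors through a full embedding of $\Cor_\rat/\sI$, which becomes an equivalence after inverting $p$ and passing to pseudo-abelian envelopes \cite[Prop.~2.3.3 and Th.~2.4.1]{KS2}.
\end{enumerate}

\begin{thm}\label{t.pure} The functors
\[(S_\pi^{-1}\sP)[1/p]^\natural\longrightarrow(S_b^{-1}\sP)[1/p]^\natural\longrightarrow\BFC[1/p]^\natural\]
are equivalences of categories.
\end{thm}

\begin{proof} The first functor exists by Lemma \ref{l.ct}. The composite is an equivalence by Proposition \ref{p.int}, (A) and (B). In particular, birational morphisms are already invertible in $(S_\pi^{-1}\sP)[1/p]$. Hence this category has the same universal property as $(S_b^{-1}\sP)[1/p]$. So the first functor is an equivalence, and therefore so is the second.
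\end{proof}

Recall that $\HI^\oo=\Mod\BFC$ is the category of birational sheaves with transfers. Passing to modules, we get:

\begin{cor}\label{c.heart} Restriction to $\sP$ is an equivalence from birational sheaves of $\Z[1/p]$-modules to $\P^1$-invariant additive presheaves of $\Z[1/p]$-modules on $\sP$.\qed
\end{cor}

The theorem also turns generic rational equivalence into an equality of cycles:

\begin{cor}\label{c.nose} Let $X,Y\in\sP$ with $X$ connected, and let $\alpha\in c(X,Y)$. The class of $\alpha$ in $CH_0(Y_{F(X)})[1/p]$ is zero if and only if
\[p^r\alpha=b\circ e_T\circ a\quad\text{in }c(X,Y)\]
for some $r\ge0$, $T\in\sP$, $a\in c(X,T\times\P^1)$ and $b\in c(T\times\P^1,Y)$.\qed
\end{cor}

\begin{rk} It is essential to work on $\sP$. On $\SmCor$, the sheaf $\bG_m$ is $\P^1$-invariant but not birational.
\end{rk}

\section{Triangulated birational motives}\label{s.tri}

In this section we prove Theorem \ref{T3} a) and b). The main point is Proposition \ref{p.counit}: a birational motive can be recovered from its restriction to $\sP$. Corollary \ref{c.heart} then identifies the essential image of the restriction functor.

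From now on, $F$ is perfect and \emph{all coefficients are in $\Z[1/p]$}. Thus $\sP$ and $\SmCor$ stand for $\sP[1/p]$ and $\SmCor[1/p]$, and $\PST=\Mod\SmCor$, $\DM^\eff$, $\DM^\oo$ and $\DM_\gm^\oo$ are formed accordingly. The presheaf represented by a smooth variety $U$ is $L(U)$.

\subsection{Review of some localisations}\label{s.rev} We use \cite[Th.~A.4.2]{KS2} in the following form. Let $\sA$ be a small additive category, and let $S$ be a set of morphisms which contains the identities and is stable under direct sums. Let $D_S\subset D(\Mod\sA)$ be the full subcategory of complexes whose cohomology presheaves invert $S$. Then:
\begin{itemize}
\item the inclusion of $D_S$ has a right $t$-exact left adjoint;
\item this adjoint identifies $D_S$ with the quotient of $D(\Mod\sA)$ by the localising subcategory generated by the cones of $S$;
\item it identifies the compact objects of $D_S$ with the pseudo-abelian envelope of the quotient of $K^b(\sA)$ by these cones.
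\end{itemize}

For $\SmCor$ and the dense open immersions, $D_S$ is $\DM^\oo$ and its compact objects form $\DM_\gm^\oo$. We write $\nu:D(\PST)\to\DM^\oo$ for the left adjoint. For $\sP$ and $S_\pi$, we write $\sT$ for $D_S$.

We also regard $\DM^\eff$ as a full subcategory of $D(\PST)$, by means of the right adjoints of \cite[Th.~3.3.5]{KS2}. The cohomology presheaves of $C\in\DM^\eff$ are then $U\mapsto H^q_\Nis(U,C)$, and $\DM^\oo\subset\DM^\eff$. The left adjoint $\lambda:D(\PST)\to\DM^\eff$ is right $t$-exact for the homotopy $t$-structure, which is nondegenerate. The functor $\nu$ factors through $\lambda$.

Let $\iota:\sP\to\SmCor$ be the inclusion. The restriction $\iota^*:D(\PST)\to D(\Mod\sP)$ is $t$-exact and commutes with direct sums. It has a right $t$-exact left adjoint $L\iota_!$, which sends the presheaf represented by $X\in\sP$ to $L(X)$. By Lemma \ref{l.ct}, $\iota^*$ maps $\DM^\oo$ into $\sT$.

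\subsection{Alterations} Let $l\ne p$ be a prime number. By an \emph{$l'$-alteration} we mean a proper surjective generically finite morphism of integral varieties whose degree is prime to $l$. By Gabber's theorem \cite[Exp.~X, Th.~2.1]{ILO}, every integral variety over the perfect field $F$ has an $l'$-alteration which is smooth and quasi-projective.

\begin{lemma}\label{l.ext} Let $U$ be smooth and connected, and let $\gamma_i\in c(U,Y_i)$ be finitely many correspondences with $Y_i\in\sP$. Then there are an $l'$-alteration $u:U'\to U$ and a dense open immersion $U'\subset X$, with $X\in\sP$, such that each $\gamma_i\circ u$ extends to an element of $c(X,Y_i)$.
\end{lemma}

\begin{proof} Choose an integral compactification $\bar U$ of $U$, and take the closures in $\bar U\times Y_i$ of the components of the $\gamma_i$. By flattening \cite[Th.~5.2.2]{RG}, there is a blow-up $\tilde U\to\bar U$ such that their strict transforms are flat, hence finite, over $\tilde U$. Let $X\to\tilde U$ be a smooth quasi-projective $l'$-alteration; then $X$ is projective. Let $U'$ be the inverse image of $U$ in $X$.

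Each component of $\gamma_i\circ u$ dominates $U'$. So its closure in $X\times Y_i$ lies in the inverse image of one of the strict transforms, and is finite over $X$.
\end{proof}

\begin{defn} A presheaf $\sG\in\PST$ is \emph{negligible} if, for each prime $l\ne p$, each section of $\sG$ over a smooth connected variety vanishes on some smooth $l'$-alteration of that variety.
\end{defn}

Recall that Kelly's $l$dh topology is generated by the cdh covers and by the finite flat surjective morphisms of constant degree prime to $l$. His vanishing theorem \cite[Th.~5.3.1]{Ke} reads as follows. Let $F$ be perfect and $l\ne p$. If $\sG'$ is a presheaf with transfers on all separated $F$-schemes of finite type such that $\sG'_{l\mathrm{dh}}\otimes\Z_{(l)}=0$, then the Nisnevich sheafification of the Suslin complex of $\sG'\otimes\Z_{(l)}$, restricted to smooth varieties, is acyclic.

\begin{lemma}\label{l.negl} If all the cohomology presheaves of $K\in D(\PST)$ are negligible, then $\lambda K=0$.
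\end{lemma}

\begin{proof} Suppose first that $K$ is a presheaf $\sG$. Write $\sG$ as the cokernel of a morphism between direct sums of representable presheaves. The same presentation defines a presheaf with transfers $\sG'$ on all separated $F$-schemes of finite type, which restricts to $\sG$.

We show by Noetherian induction on $Z$ that each $s\in\sG'(Z)$ is $l$dh-locally zero. We may assume $Z$ integral. By Gabber's theorem and the hypothesis, $s$ vanishes on an $l'$-alteration $Z'\to Z$. By flattening, there is a blow-up $\tilde Z\to Z$, with centre $Z_1\ne Z$, such that the strict transform $\tilde Z'$ of $Z'$ is finite and flat over $\tilde Z$. Then $\{\tilde Z'\to Z,\ Z_1\to Z\}$ is an $l$dh cover. The section $s$ vanishes on $\tilde Z'$, and it is locally zero on $Z_1$ by induction.

Kelly's theorem now applies for every $l\ne p$. As $p$ is invertible in $\sG$, the sheafified Suslin complex of $\sG$ is acyclic. Hence $\lambda\sG=0$.

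If $K$ is bounded above, it follows that $\lambda K\simeq\lambda\tau_{\le q}K$ for every $q\in\Z$. By right $t$-exactness and nondegeneracy, $\lambda K=0$. In general, $K$ is the homotopy colimit of its truncations $\tau_{\le q}K$, and $\lambda$ commutes with direct sums.
\end{proof}

\subsection{Recovering a birational motive from $\sP$}

\begin{prop}\label{p.counit} For $C\in\DM^\oo$, the counit $L\iota_!\iota^*C\to C$ becomes an isomorphism after applying $\lambda$.
\end{prop}

\begin{proof} Choose a $K$-projective resolution of $\iota^*C$ whose terms are direct sums of representable presheaves. Then $L\iota_!\iota^*C$ is represented by a complex $Q$ whose terms are direct sums of presheaves $L(Y)$ with $Y\in\sP$. Since $\iota$ is fully faithful, we have
\begin{equation}\label{e.QC}
H^q(Q)(X)\iso H^q(C)(X)\qquad(X\in\sP,\ q\in\Z).
\end{equation}

By Lemma \ref{l.negl}, applied to the cone of the counit, it suffices to show that each morphism $H^q(Q)\to H^q(C)$ has negligible kernel and cokernel; negligible presheaves are clearly stable under extensions. Let $U$ be smooth and connected, and let $l\ne p$.

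Let $s\in H^q(C)(U)$. Take $U'\subset X$ as in Lemma \ref{l.ext}. As $H^q(C)$ is birational, $s_{|U'}$ extends to $X$. By \eqref{e.QC}, it comes from $H^q(Q)$. This deals with the cokernel.

Let $z\in Q^q(U)$ be a cocycle whose class maps to $0$ in $H^q(C)(U)$. It is a finite collection of finite correspondences from $U$ to objects of $\sP$. By Lemma \ref{l.ext}, we may choose $U'\subset X$ such that $z_{|U'}$ extends to some $\bar z\in Q^q(X)$. The restriction maps $c(X,Y)\to c(U',Y)$ are injective, so $\bar z$ is a cocycle. Its class maps to $0$ in $H^q(C)(X)=H^q(C)(U')$, hence it is zero by \eqref{e.QC}. So the class of $z$ vanishes on $U'$. This deals with the kernel.
\end{proof}

\subsection{The comparison theorem}

\begin{thm}\label{t.tri} a) The functor $\iota^*:\DM^\oo\to\sT$ is a $t$-exact equivalence of categories.\\
b) The functor $\iota$ induces an equivalence
\[\Big(K^b(\sP)\big/\big\langle[X\times\P^1]\to[X]\big\rangle\Big)^\natural\iso\DM_\gm^\oo.\]
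\end{thm}

\begin{proof} a) The functor $u=\nu\circ L\iota_!:\sT\to\DM^\oo$ is left adjoint to $\iota^*$. The counit of this adjunction is an isomorphism by Proposition \ref{p.counit}. It remains to show that the unit $M\to\iota^*uM$ is an isomorphism for $M\in\sT$. Both functors commute with direct sums, so we may assume $M$ bounded above.

The cone $M'$ of the unit then lies in $\sT$ and is bounded above, and $uM'=0$ by the adjunction identities. Suppose $M'\ne0$, and let $q$ be maximal with $H^q(M')\ne0$. By Corollary \ref{c.heart}, $H^q(M')\simeq\iota^*\sG$ for some birational sheaf $\sG$. Then
\[0\ne\Hom(M',\iota^*\sG[-q])=\Hom(uM',\sG[-q])=0,\]
which is absurd.

b) The functor $\nu\circ L\iota_!$ on $D(\Mod\sP)$ kills the complexes $[X\times\P^1]\to[X]$, and the induced functor on the quotient $\sT$ is $u$. On $K^b(\sP)$ it is the functor defined by $\iota$. So b) follows from a) by taking compact objects, in view of \S\ref{s.rev}.
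\end{proof}

\begin{cor} For birational sheaves $\sG,\sG'$ and all $q\ge0$,
\[\Ext^q_{\PST}(\sG,\sG')\iso\Ext^q_{\Mod\sP}(\iota^*\sG,\iota^*\sG').\]
\end{cor}

\begin{proof} This is the full faithfulness of $\iota^*$ on the objects $\sG$ and $\sG'[q]$.
\end{proof}

Theorem \ref{t.tri} also gives a formula for the higher homology of birational motives. For $T\in\sP$, let $\bar T\in\sP^\natural$ be the image of $e_T$. We keep the notation $c(-,-)$ for Hom groups in $\sP^\natural$.

\begin{cor}\label{c.bar} Let $X,Y\in\sP$. Put $B_0=c(X,Y)$ and, for $q\ge1$,
\[B_q=\bigoplus_{T_1,\dots,T_q}c(\bar T_q,Y)\otimes c(\bar T_{q-1},\bar T_q)\otimes\dots\otimes c(X,\bar T_1),\]
where the $T_i$ run through a skeleton of $\sP$. Let the differential be the alternating sum of the compositions of adjacent factors. Then
\[\Hom_{\DM^\oo}(M^\oo(X)[q],M^\oo(Y))\simeq H_q(B_\bullet).\]
\end{cor}

\begin{proof} In $K^b(\sP^\natural)$, the cone of $T\times\P^1\to T$ is $\bar T[1]$. The complex $B_\bullet$ is the Hom complex in Drinfeld's DG quotient of $\sP^\natural$ by the objects $\bar T$. The Hom groups of $\sP^\natural$ are flat, so this DG quotient computes the Verdier quotient \cite[Th.~3.4]{Dr}. Now apply Theorem \ref{t.tri} b).
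\end{proof}

\section{Unramified cohomology}

We keep the conventions of Section \ref{s.tri}. Recall that $R_\nr:\DM^\eff\to\DM^\oo$ is right adjoint to the inclusion. For $\sF$ in the category $\HI$ of homotopy invariant Nisnevich sheaves with transfers, $R^0_\nr\sF$ is the classical unramified part of $\sF$ \cite[\S 6]{KS2}.

\subsection{The functor $R_\nr$ on smooth projective varieties}

\begin{thm}\label{t.nr} For $C\in\DM^\eff$ and $M\in\sT$, the counit $R_\nr C\to C$ induces an isomorphism
\[\Hom_{D(\Mod\sP)}(M,\iota^*R_\nr C)\iso\Hom_{D(\Mod\sP)}(M,\iota^*C).\]
In particular, $R_\nr C$ depends only on $\iota^*C$.
\end{thm}

\begin{proof} By Theorem \ref{t.tri}, $M\simeq\iota^*D$ for some $D\in\DM^\oo$. For any $C'\in\DM^\eff$, Proposition \ref{p.counit} gives natural isomorphisms
\[\Hom(\iota^*D,\iota^*C')\simeq\Hom(\lambda L\iota_!\iota^*D,C')\simeq\Hom(D,C').\]
Apply this to $C'=R_\nr C$ and to $C'=C$, and use the adjunction which defines $R_\nr$.
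\end{proof}

\subsection{The first derived functor}

\begin{cor} Let $\sF\in\HI$ and $X\in\sP$. Then $R^1_\nr\sF(X)$ is the group of those $a\in H^1_\Nis(X,\sF)$ such that
\[\gamma^*a\in\pr^*H^1_\Nis(T,\sF)\]
for all $T\in\sP$ and all $\gamma\in c(T\times\P^1,X)$.
\end{cor}

\begin{proof} The inclusion $\sT\subset D(\Mod\sP)$ has a left $t$-exact right adjoint $\Gamma$ \cite[Th.~A.4.2]{KS2}. Let $C=\iota^*(\sF[0])$, with $\sF[0]$ regarded in $\DM^\eff$. Theorem \ref{t.nr} says that $\iota^*R_\nr\sF=\Gamma C$.

The presheaf $H^0(C)$ is $\P^1$-invariant, because $\sF(T\times\P^1)$ injects into $\sF(T\times\A^1)=\sF(T)$. So $\Gamma H^0(C)=H^0(C)$, and $H^1(\Gamma C)=H^1(\Gamma\tau_{\ge1}C)$. By adjunction, the latter is the largest subpresheaf of $H^1(C)$ killed by $\sJ$. This is the subpresheaf described in the statement.
\end{proof}

\appendix

\section{Projections of high degree}

In this appendix we prove the general position statements used in Proposition \ref{p.step}. They are variants of those in \cite[\S 1]{FL}. The base field $k$ is algebraically closed. All the exceptional sets below are constructible, by Chevalley's theorem on fibre dimensions.

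\subsection{Successive cuts}

\begin{lemma}\label{l.cut} Let $Z$ be a variety of dimension $\le r$, let $S$ be an affine space, and let $D_1,\dots,D_r\subset Z\times S$ be closed subsets. Assume that, for every $i$ and every irreducible closed $C\subset Z$ of positive dimension, the set $\{s\mid C\subset D_{i,s}\}$ has codimension $\ge m$ in $S$. Then the set of $(s_1,\dots,s_r)$ for which $D_{1,s_1}\cap\dots\cap D_{r,s_r}$ is infinite has codimension $\ge m$ in $S^r$.
\end{lemma}

\begin{proof} Put $Z_0=Z$ and $Z_i=Z_{i-1}\cap D_{i,s_i}$. If $Z_r$ is infinite, there is an $i\ge1$ such that $\dim Z_{i-1}\le r-i+1$ and $\dim Z_i>r-i$. Then $D_{i,s_i}$ contains a component of $Z_{i-1}$ of positive dimension. When the $s_j$ with $j\ne i$ are fixed, this confines $s_i$ to a finite union of sets of codimension $\ge m$.
\end{proof}

\subsection{Three estimates}\label{s.proj} Let $P$ be smooth and projective of pure dimension $n=d+c$, with a very ample sheaf $\sO_P(1)$. Let $m\ge1$, and put
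\[S=H^0(P,\sO_P(2m)),\qquad E=S^{n+1}.\]
Using products of linear forms, one sees that a section in $S$ can be prescribed arbitrarily at any $2m$ distinct points, or to first order at any $m$ distinct points.

An element $f=(f_0,\dots,f_n)\in E$ defines a morphism $\pi_f$ to $\P^n$ away from its base points, that is, away from the common zeros of the $f_i$. The $f$ without base point form a dense open subset of $E$. For these, $\pi_f$ is finite because $\sO_P(1)$ is ample, and it is flat because $P$ and $\P^n$ are smooth of the same dimension.

For a closed subset $B\subset\P^n$ and any $f\in E$, we write $f^{-1}(B)$ for the union of $\pi_f^{-1}(B)$ and the base locus of $f$. This is the set of points at which $f$ takes its value in the affine cone over $B$. In particular, $\{(v,f)\mid v\in f^{-1}(B)\}$ is closed in $P\times E$.

\begin{prop}\label{p.gen} Let $Z,V,C\subset P$ and $B\subset\P^n$ be closed subsets, with $\dim Z\le d$, $\dim B\le d$, $\dim V\le c$ and $\dim C\ge1$. Each of the following subsets of $E$ has codimension $\ge m$:\\
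a) the set of $f$ such that $V\cap f^{-1}(B)$ is infinite;\\
b) the set of $f$ without base point such that infinitely many pairs $(z,v)\in Z\times V$ satisfy $z\ne v$ and $\pi_f(z)=\pi_f(v)$;\\
c) the set of $f$ without base point such that $\pi_f$ is \'etale at no point of $C$.
\end{prop}

\begin{proof} a) After a linear change of the coordinates $u_0,\dots,u_n$ of $\P^n$, we may assume that $B$ does not meet $\{u_0=\dots=u_d=0\}$. For $d<j\le n$, there is then a homogeneous polynomial $G_j(u_0,\dots,u_d,u_j)$, monic of positive degree in $u_j$, which vanishes on $B$. The $c$ sections $G_j(f_0,\dots,f_d,f_j)$ vanish on $f^{-1}(B)$, base points included.

Fix $f_0,\dots,f_d$. If $G_j(f_0,\dots,f_d,s)$ vanishes at $m$ given distinct points, then $s$ takes one of finitely many values at each of them. This is a condition of codimension $\ge m$ on $s\in S$. So Lemma \ref{l.cut} applies to $V$, with $r=c$.

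b) If $\pi_f(z)=\pi_f(v)$, then some $f_j$ vanishes neither at $z$ nor at $v$. By symmetry, it is enough to consider the pairs with $j=0$. Fix $f_0$, and put
\begin{align*}
Z'&=\{(z,v)\in Z\times V\mid z\ne v,\ f_0(z)\ne0,\ f_0(v)\ne0\},\\
D_s&=\{(z,v)\in Z'\mid (s/f_0)(z)=(s/f_0)(v)\}\qquad(s\in S).
\end{align*}
The pairs in question form the set $D_{f_1}\cap\dots\cap D_{f_n}$, and $\dim Z'\le n$.

Let $C'\subset Z'$ be closed and irreducible of positive dimension. One of its two projections, say the first, is not constant. So we can choose points $(z_i,v_i)\in C'$, for $1\le i\le m$, such that $z_i$ is different from $z_j$ and $v_j$ for all $j<i$. We also have $z_i\ne v_i$. Evaluations at no more than $2m$ distinct points are linearly independent on $S$. Hence so are the $m$ linear forms
\[s\longmapsto(s/f_0)(z_i)-(s/f_0)(v_i).\]
Thus $\{s\mid C'\subset D_s\}$ has codimension $\ge m$, and Lemma \ref{l.cut} applies to $Z'$, with $r=n$.

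c) The map $\pi_f$ is defined and \'etale at a point $v$ if and only if the first order jets of $f_0,\dots,f_n$ at $v$ form a basis of $\sO_P(2m)\otimes\sO_{P,v}/\mathfrak m_v^2$. Failure is the vanishing of a determinant. The jets at $m$ distinct points of $C$ can be prescribed independently, which gives codimension $\ge m$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bo} M. Bondarko, \emph{Differential graded motives: weight complex, weight filtrations and spectral sequences for realizations; Voevodsky versus Hanamura}, J. Inst. Math. Jussieu \textbf{8} (2009), 39--97.
\bibitem{Dr} V. Drinfeld, \emph{DG quotients of DG categories}, J. Algebra \textbf{272} (2004), 643--691.
\bibitem{FL} E. Friedlander, H. B. Lawson, \emph{Moving algebraic cycles of bounded degree}, Invent. Math. \textbf{132} (1998), 91--119.
\bibitem{FV} E. Friedlander, V. Voevodsky, \emph{Bivariant cycle cohomology}, in: Cycles, transfers, and motivic homology theories, Ann. of Math. Studies \textbf{143}, Princeton University Press, 2000, 138--187.
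\bibitem{Fu} W. Fulton, Intersection theory, Springer, 1984.
\bibitem{ILO} L. Illusie, Y. Laszlo, F. Orgogozo (eds.), Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents, Ast\'erisque \textbf{363--364}, 2014.
\bibitem{KS0} B. Kahn, R. Sujatha, \emph{Birational motives, I (preliminary version)}, preprint, 2002.
\bibitem{KSloc} B. Kahn, R. Sujatha, \emph{Birational geometry and localisation of categories}, Doc. Math., Extra Volume Merkurjev (2015).
\bibitem{KS1} B. Kahn, R. Sujatha, \emph{Birational motives, I: pure birational motives}, Ann. K-Theory \textbf{1} (2016), 379--440.
\bibitem{KS2} B. Kahn, R. Sujatha, \emph{Birational motives, II: triangulated birational motives}, Int. Math. Res. Not. (2017); arXiv:1506.08385.
\bibitem{KOY} W. Kai, S. Otabe, T. Yamazaki, \emph{Unramified logarithmic Hodge--Witt cohomology and $\P^1$-invariance}, Forum Math. Sigma \textbf{10} (2022).
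\bibitem{Ke} S. Kelly, \emph{Triangulated categories of motives in positive characteristic}, thesis, arXiv:1305.5349; see also \emph{Voevodsky motives and $l$dh-descent}, Ast\'erisque \textbf{391}, 2017.
\bibitem{RG} M. Raynaud, L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.
\bibitem{JS} \emph{Report on the first Jane Street Math+AI Workshop}, arXiv:2612.50916.
\end{thebibliography}
\end{document}
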